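\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title[Convex sets and the analytic Radon--Nikod\'ym property]
{Convex sets and the analytic Radon--Nikod\'ym property in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the analytic Radon--Nikod\'ym property is not determined by the
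extremal structure of convex sets. There is a complex Banach space with
separable dual which fails this property, although every closed bounded convex
subset of its bidual is the closed convex hull of points strongly exposed by
polynomials of degree at most two. Hence the theorems of Davis--Phelps,
Huff--Morris and Schachermayer have no complex analogues. In contrast, for each
$0<p<1$ the property is characterized by the plurisubharmonic dentability of
the unit balls of all equivalent $p$-norms.
\end{abstract}

\maketitle

\section{Introduction}

One of the main features of the Radon--Nikod\'ym property (RNP) is that it can
be read off from the shape of convex sets. For example, W.~J.~Davis and
R.~R.~Phelps showed in \cite{DP} that a Banach space has the RNP if, and only
if, the unit ball of every equivalent norm has slices of arbitrarily small
diameter. In several important classes the existence of extreme points is
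already enough. If every nonempty closed bounded convex subset of a Banach
space has an extreme point, then the space has the RNP, provided that it is a
dual space (R.~E.~Huff and P.~D.~Morris \cite{HM}), that it is isomorphic to
its square (W.~Schachermayer \cite{S1}), or that it is strongly regular
(W.~Schachermayer \cite{S2}).

The complex counterpart of the RNP was introduced by A.~V.~Bukhvalov and
A.~A.~Danilevich \cite{BD}. A complex Banach space $V$ has the \emph{analytic
Radon--Nikod\'ym property} (ARNP) if every bounded holomorphic map from the
open unit disc into $V$ has radial limits almost everywhere. Spaces with the
RNP have the ARNP, and so does $L_1$, while $c_0$ fails it. G.~A.~Edgar
\cite{E1,E2} related this property to martingales and to plurisubharmonic
functions, which take over the role of linear functionals (see also
\cite{BS}).

Let $A$ be a nonempty bounded subset of $V$ and let $\varphi\colon A\to\R$ be
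bounded. For $\alpha>0$ put
\[
S(A,\varphi,\alpha):=\{x\in A\colon \varphi(x)>\sup\varphi(A)-\alpha\}.
\]
We say that $\varphi$ \emph{strongly exposes} $A$ at $a\in A$ if
$\varphi(a)=\sup\varphi(A)$ and every maximizing sequence converges to $a$ in
norm. When $\varphi$ is a Lipschitz plurisubharmonic function on $V$, the set
$S(A,\varphi,\alpha)$ is called a \emph{PSH-slice}, and a point at which
$\varphi$ strongly exposes $A$ is called a \emph{strong barrier}. The set $A$
is \emph{PSH-dentable} if it has PSH-slices of arbitrarily small diameter. The
geometric description of the ARNP is due to N.~Ghoussoub, J.~Lindenstrauss and
B.~Maurey:

\begin{theorem*}[see \cite{GLM,GM}]
For a complex Banach space $V$ the following are equivalent:
\begin{enumerate}
\item[(i)] $V$ has the ARNP.
\item[(ii)] Every nonempty closed bounded subset of $V$ is PSH-dentable.
\item[(iii)] Every nonempty closed bounded subset of $V$ has a strong barrier.
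\end{enumerate}
\end{theorem*}

The sets in this theorem are not assumed to be convex. In the real theory this
makes no difference, since a set is dentable whenever its closed convex hull
is. However, the supremum of a plurisubharmonic function may increase when one
passes to the convex hull. So the theorem leaves open the complex form of the
result of Davis and Phelps:

\begin{question}\label{q1}
Does a complex Banach space have the ARNP if the unit ball of each equivalent
norm is PSH-dentable? Does it at least have the ARNP if each of its nonempty
closed bounded convex subsets has a strong barrier?
\end{question}

There is a parallel question about extreme points. A point $a$ of a convex set
$C$ is a \emph{complex extreme point} if the inclusion
$\{a+\zeta v\colon|\zeta|\le1\}\subset C$ forces $v=0$. Let us say that $V$ has
the \emph{complex Krein--Milman property} if each of its nonempty closed
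bounded convex subsets has such a point. By the maximum principle, strong
barriers are complex extreme points, so the ARNP implies this property. The
converse holds for Banach lattices, because a lattice without the ARNP contains
$c_0$ \cite{BD}, whose unit ball has no complex extreme point.

\begin{question}\label{q2}
Does the complex Krein--Milman property imply the ARNP, at least for dual
spaces, for spaces isomorphic to their squares, or for strongly regular spaces?
\end{question}

To our knowledge neither question has been answered. The closest earlier work
concerns sets that need not be convex. Besides \cite{GLM,GM}, it includes the
study of holomorphic exposing functions and of tree spaces by N.~Ghoussoub,
B.~Maurey and W.~Schachermayer \cite{GMS}, and the work of S.~Bu and
B.~Khaoulani \cite{BK} on spaces isomorphic to their squares.

We answer all parts of both questions in the negative with a single example. We
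also show that the failure occurs exactly at convexity: the complex
Davis--Phelps theorem becomes true when norms are replaced by $p$-norms, for
any $p<1$.

The paper is arranged as follows. Section 2 is devoted to
Proposition~\ref{prop:criterion}, a variational principle with quadratic
perturbations for convex subsets of dual spaces that have a suitable system of
coordinates indexed by a tree. Its proof takes two almost maximizing points
which are large on different branches, and uses a quadratic perturbation to
select their midpoint, whose coordinates there are half as large. By a category
argument, generic maximizers then lie in a separable set. In Section 3 we
construct a set of paths in a tree from a divergent analytic martingale. The
interpolation method of Davis, Figiel, Johnson and Pe\l czy\'nski \cite{DFJP}
turns this set into a Banach space whose bidual satisfies the hypotheses of
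Proposition~\ref{prop:criterion}. Section 4 combines these results in
Theorem~\ref{thm:main}, which answers Questions \ref{q1} and \ref{q2}. We
deduce in Corollary~\ref{cor:peak} that strong peak functions are dense in the
ball algebra of every renorming of our space. We close with the
characterization by $p$-norms (Theorem~\ref{thm:p}) and a question.

Our notation is as follows. Banach spaces are complex, except for Tsirelson's
space in Section 3. The closed unit ball of $V$ is $B_V$, we regard $V$ as a
subspace of $V^{**}$, and $w^*$ is the weak-star topology. Polynomials are
continuous and holomorphic. The unit circle is $\TT$, and $\one_L$ is the
indicator function of a set $L$. A set is \emph{residual} if it contains a
dense $G_\delta$ set.

\section{Preliminary results}

Throughout this section $Y$ is a separable Banach space, whose elements we view
as functions on $Y^*$. Give the space of polynomials of degree at most two on
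$Y^*$ the supremum norm over $B_{Y^*}$, and let $\QQ(Y)$ be the closed linear
span in it of
\[
\{1\}\cup Y\cup\{y^2\colon y\in Y\}.
\]
Then $\QQ(Y)$ is a separable Banach space, and its elements are
$w^*$-continuous on bounded sets.

\begin{definition}
Let $K\subset Y^*$ be nonempty, convex and $w^*$-compact. A function
$F\colon K\to\R$ is \emph{admissible} if $F=F_1+F_2$, where $F_1$ is
$w^*$-continuous and $F_2$ is bounded, concave and $w^*$-upper semicontinuous.
\end{definition}

For the next two lemmas we fix such a set $K\subset B_{Y^*}$ and an admissible
function $F$. For $Q\in\QQ(Y)$ we write
\[
F_Q:=F+\re Q,\qquad \Phi(Q):=\max_{x\in K}F_Q(x).
\]
The function $\Phi$ is convex and $1$-Lipschitz. Both lemmas adapt standard
arguments on the differentiability of convex functions (see \cite{P}, and
\cite{CLS} for their use with peak functions).

\begin{lemma}\label{lem:unique}
There is a dense $G_\delta$ set $G\subset\QQ(Y)$ such that, for every $Q\in G$,
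the function $F_Q$ has a unique maximum point $a(Q)\in K$. The map
$a\colon G\to(K,w^*)$ is continuous. Moreover, if $Q_m\to Q$ in $G$, then
\[
F_Q\Big(\frac{a(Q)+a(Q_m)}2\Big)\longrightarrow\Phi(Q).
\]
\end{lemma}

\begin{proof}
By Mazur's theorem \cite[Theorem~1.20]{P}, $\Phi$ is G\^ateaux differentiable,
in the real sense, on a dense $G_\delta$ set $G$. If $x$ maximizes $F_Q$, then
$R\mapsto\re R(x)$ is a subgradient of $\Phi$ at $Q$. Since $Y$ separates the
points of $K$, the point $x$ is unique when $Q\in G$.

Let $Q_m\to Q$ in $G$. Then $F_Q(a(Q_m))\ge\Phi(Q)-2\|Q_m-Q\|$. By upper
semicontinuity every $w^*$-cluster point of $(a(Q_m))$ maximizes $F_Q$, so
$a(Q_m)\to a(Q)$ in the $w^*$-topology. As $F_1+\re Q$ is $w^*$-continuous, it
follows that $F_2(a(Q_m))\to F_2(a(Q))$. The last assertion now follows from
the concavity of $F_2$ and the continuity of $F_1+\re Q$.
\end{proof}

\begin{lemma}\label{lem:separable}
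Assume that $a(H)$ is norm separable for some residual set $H\subset G$. Then
$F_Q$ strongly exposes $K$ for a residual set of $Q\in\QQ(Y)$.
\end{lemma}

\begin{proof}
For $\eps>0$ let $O_\eps$ be the set of those $Q$ such that
$\diam S(K,F_Q,\alpha)\le4\eps$ for some $\alpha>0$. This set is open, because
$S(K,F_{Q'},\alpha/2)\subset S(K,F_Q,\alpha)$ when $\|Q-Q'\|<\alpha/4$. If $Q$
belongs to $\bigcap_nO_{1/n}$, then $F_Q$ strongly exposes $K$. So it is enough
to show that $O_\eps$ meets every nonempty open set $U$.

Cover $a(H)$ by countably many closed balls of radius $\eps$. By Baire's
theorem, one of them, with centre $x_0$ say, is such that the closure of
\[
H_0:=\{Q\in H\cap U\colon\|a(Q)-x_0\|\le\eps\}
\]
contains a ball with centre $Q_0\in U$ and radius $2r>0$. Given $y\in B_Y$,
take $Q_m\in H_0$ converging to $Q_0+ry$. Then
\[
\Phi(Q_0+ry)=\lim_m\big(F_{Q_0}(a(Q_m))+r\re y(a(Q_m))\big)
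\le\Phi(Q_0)+r\re y(x_0)+r\eps.
\]
On the other hand, every $x\in S(K,F_{Q_0},r\eps)$ satisfies
\[
\Phi(Q_0+ry)\ge\Phi(Q_0)-r\eps+r\re y(x).
\]
Thus $\re y(x-x_0)\le2\eps$ for all $y\in B_Y$, that is, $\|x-x_0\|\le2\eps$.
Hence $Q_0\in O_\eps$.
\end{proof}

The next lemma provides the perturbation which selects a midpoint.

\begin{lemma}\label{lem:quadratic}
Let $|c_1|,|c_2|\le1$, choose $\theta_i\in\TT$ with $\theta_ic_i=|c_i|$, and put
\[
q(w_1,w_2):=\sum_{i=1}^2\Big(\theta_iw_i-\frac14\big(\theta_iw_i-|c_i|\big)^2\Big).
\]
Then $q(c_1,c_2)=|c_1|+|c_2|$. If $|w_1|,|w_2|\le1$, then $|q(w_1,w_2)|\le4$ and
\[
\re q(w_1,w_2)\le|w_1|+|w_2|-\frac14\big(|w_1-c_1|^2+|w_2-c_2|^2\big).
\]
\end{lemma}

\begin{proof}
Only the last inequality needs an argument. Fix $i$ and let $u$ and $v$ be the
real and imaginary parts of $\theta_iw_i$. The real part of the $i$th summand is
\[
u-\frac14(u-|c_i|)^2+\frac14v^2=u+\frac12v^2-\frac14|w_i-c_i|^2,
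\]
and $v^2=(|w_i|-u)(|w_i|+u)\le2(|w_i|-u)$.
\end{proof}

By a \emph{tree} we mean a countable set $\Gamma$ of nonempty finite sequences
which contains the nonempty initial segments of its members. We write $|s|$ for
the length of $s$, and $s\succeq t$ if $t$ is an initial segment of $s$. An
\emph{antichain} is a set of pairwise incomparable nodes. A \emph{branch} is an
infinite sequence $\omega$ whose initial segments $\omega|k$, $k\in\N$, all lie
in $\Gamma$. We identify a branch with the set of these segments.

We say that $x\in\ell_\infty(\Gamma)$ \emph{vanishes along antichains} if for no
$\eps>0$ does the set $\{s\colon|x(s)|>\eps\}$ contain an infinite antichain.
For a branch $\omega$ we put
\[
d_\omega(x):=\limsup_{k\to\infty}|x(\omega|k)|.
\]

\begin{lemma}\label{lem:tree}
Assume that $x\in\ell_\infty(\Gamma)$ vanishes along antichains, and let
$\eps>0$.
\begin{enumerate}
\item Every branch $\omega$ contains a node $t$ such that $|x(s)|\le\eps$
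whenever $s\succeq t$ and $s\notin\omega$.
\item Only finitely many branches $\omega$ satisfy $d_\omega(x)>\eps$.
\item Let $L_1\subset L_2\subset\cdots$ be sets with union $\Gamma$ such that
every branch $\omega$ with $d_\omega(x)>0$ is contained in some $L_m$. Then
$\|x-x\one_{L_m}\|_\infty\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Otherwise we can choose recursively $t_j\in\omega$ and $s_j\succeq t_j$
with $s_j\notin\omega$, $|x(s_j)|>\eps$ and $|t_{j+1}|>|s_j|$. The nodes $s_j$
form an infinite antichain, a contradiction.

(2). The sets $\{\omega\colon t\in\omega\}$ are a base of a Hausdorff topology
on the set of branches, and every infinite Hausdorff space has an infinite
discrete subspace. So, if (2) fails, there are branches $\omega_j$ with
$d_{\omega_j}(x)>\eps$ and nodes $t_j\in\omega_j$ such that $t_j\notin\omega_l$
for $l\ne j$. Choose $s_j\in\omega_j$ with $s_j\succeq t_j$ and
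$|x(s_j)|>\eps$. Again the nodes $s_j$ form an infinite antichain.

(3). Otherwise there are $\eta>0$ and nodes $s_m\notin L_m$ with
$|x(s_m)|>\eta$ for all $m$. Each $L_i$ contains $s_m$ for only finitely many
$m$, so the set of these nodes is infinite. It has no infinite antichain, so by
Ramsey's theorem it contains an infinite chain. This chain lies in a branch
$\omega$ with $d_\omega(x)\ge\eta$, and hence in some $L_i$, which is
impossible.
\end{proof}

We can now prove the variational principle on which our example rests.

\begin{proposition}\label{prop:criterion}
Let $Y$ be a separable Banach space. Assume that there are a tree $\Gamma$ and a
bounded $w^*$-$w^*$-continuous operator $J\colon Y^*\to\ell_\infty(\Gamma)$
such that:
\begin{itemize}
\item[(A1)] $Jx$ vanishes along antichains for every $x\in Y^*$;
\item[(A2)] for every branch $\omega$, the space
$\{(Jx)\one_\omega\colon x\in Y^*\}$ is norm separable;
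\item[(A3)] a set $D\subset Y^*$ is norm separable whenever $J(D)$ is.
\end{itemize}
Let $K\subset Y^*$ be nonempty, convex and $w^*$-compact, and let
$F\colon K\to\R$ be admissible. Then $F+\re Q$ strongly exposes $K$ for a
residual set of $Q\in\QQ(Y)$.
\end{proposition}

\begin{proof}
After multiplying the norm of $Y$ and the operator $J$ by constants, we may
assume that $K\subset B_{Y^*}$ and $\|J\|\le1$. This only replaces the norm of
$\QQ(Y)$ by an equivalent one. We write $x(s)$ for $(Jx)(s)$ and $d_\omega(x)$
for $d_\omega(Jx)$. Note that each functional $x\mapsto x(s)$ belongs to $B_Y$.
Let $G$ and $a$ be given by Lemma~\ref{lem:unique}.

For $t\in\Gamma$ and $x\in K$ define, with $\sup\emptyset=0$,
\begin{align*}
d_t(x)&:=\inf_{n}\,\sup\{|x(s)|\colon s\succeq t,\ |s|\ge n\},\\
N_t(x)&:=\sup\{|x(s)|+|x(s')|\colon s,s'\succeq t\text{ incomparable}\}.
\end{align*}
These countably many functions are $w^*$-Borel. A Borel function on a Polish
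space has a continuous restriction to some residual set
\cite[Theorem~8.38]{K}. Hence there is a residual set $H\subset G$ such that the
restrictions to $H$ of all the functions $d_t\circ a$ and $N_t\circ a$ are
continuous.

Let $\Omega$ be the set of branches $\omega$ for which the Borel set
\[
\{Q\in G\colon d_\omega(a(Q))>0\}
\]
is not meagre. We first check that $\Omega$ is countable. Fix a countable base
of nonempty open subsets of $\QQ(Y)$. For each $\omega\in\Omega$ there are
$n\in\N$ and a basic open set $U$ such that $d_\omega(a(Q))>1/n$ for all $Q$ in
a residual subset of $U$. If $\Omega$ were uncountable, one pair $(n,U)$ would
serve for an infinite sequence of distinct branches $\omega_j$. By Baire's
theorem some $Q\in G$ would satisfy $d_{\omega_j}(a(Q))>1/n$ for all $j$,
contrary to (A1) and Lemma~\ref{lem:tree}(2).

The main step is the following assertion:
\begin{equation}\label{eq:claim}
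d_\omega(a(Q))=0\quad\text{for every $Q\in H$ and every branch
$\omega\notin\Omega$.}
\end{equation}
Assume that it fails for some $Q_0\in H$ and $\omega\notin\Omega$. Put
$a_0:=a(Q_0)$ and $\delta:=d_\omega(a_0)\in(0,1]$, and fix $\eps>0$ such that
\begin{equation}\label{eq:eps}
5\eps+6\sqrt\eps<\delta/2.
\end{equation}
By Lemma~\ref{lem:tree}(1) there is $t\in\omega$ such that, for all
$s\succeq t$,
\[
|a_0(s)|\le\delta+\eps\ \text{ if $s\in\omega$},\qquad
|a_0(s)|\le\eps\ \text{ if $s\notin\omega$}.
\]
Two incomparable nodes cannot both lie on $\omega$, so
$N_t(a_0)\le\delta+2\eps$. Also $d_t(a_0)\ge\delta$. By the choice of $H$ there
is $r>0$ such that
\begin{equation}\label{eq:local}
d_t(a(Q))>\delta-\eps\quad\text{and}\quad N_t(a(Q))<\delta+3\eps
\end{equation}
for all $Q\in H$ with $\|Q-Q_0\|<5r$.

Since $\omega\notin\Omega$, the set $\{Q\in H\colon d_\omega(a(Q))=0\}$ is
dense. By Lemma~\ref{lem:unique} it contains an element $Q_1$ with
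$\|Q_1-Q_0\|<5r$ such that the points
\[
b:=a(Q_1),\qquad c:=\frac{a_0+b}2\in K
\]
satisfy
\begin{equation}\label{eq:mid}
F_{Q_0}(c)>\Phi(Q_0)-r\eps.
\end{equation}
We have $d_t(b)>\delta-\eps>0$ and $d_\omega(b)=0$. So there is a node
$s_2\succeq t$ with $s_2\notin\omega$ and $|b(s_2)|>\delta-\eps$. Next choose
$s_1\in\omega$ with $|s_1|>|s_2|$, $|a_0(s_1)|>\delta-\eps$ and
$|b(s_1)|\le\eps$. The nodes $s_1$ and $s_2$ are incomparable, both extend $t$,
and
\begin{equation}\label{eq:half}
|c(s_i)|>\delta/2-\eps\qquad(i=1,2).
\end{equation}

Let $q$ be given by Lemma~\ref{lem:quadratic} for $c_i=c(s_i)$, and define
$R\in\QQ(Y)$ by $R(x):=q(x(s_1),x(s_2))$. Then $\|R\|\le4$ and
$R(c)>\delta-2\eps$. Choose $Q_2\in H$ with $\|Q_2-Q_0-rR\|<r\eps$, and put
$x:=a(Q_2)$. As $\|Q_2-Q_0\|<5r$, the estimates \eqref{eq:local} hold for $x$.
Using \eqref{eq:mid}, we get
\[
\Phi(Q_0)+r\re R(x)+r\eps\ge F_{Q_2}(x)\ge F_{Q_2}(c)
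\ge\Phi(Q_0)+rR(c)-2r\eps.
\]
Hence $\re R(x)>\delta-5\eps$. Now Lemma~\ref{lem:quadratic} gives, for
$i=1,2$,
\[
\frac14|x(s_i)-c(s_i)|^2\le N_t(x)-\re R(x)<8\eps,
\]
and therefore, by \eqref{eq:half},
\[
|x(s_i)|>\delta/2-\eps-6\sqrt\eps.
\]
Let $s\succeq t$ with $|s|>|s_1|$. The node $s$ cannot extend both $s_1$ and
$s_2$, so it is incomparable with one of them, say $s_i$. Thus
\[
|x(s)|\le N_t(x)-|x(s_i)|<\delta/2+4\eps+6\sqrt\eps.
\]
By \eqref{eq:eps} we conclude that $d_t(x)<\delta-\eps$. This contradicts
\eqref{eq:local} and proves \eqref{eq:claim}.

Finally, since $\Omega$ and $\Gamma$ are countable, there are sets
$L_1\subset L_2\subset\cdots$ with union $\Gamma$, each a union of finitely many
branches and finitely many nodes, such that every $\omega\in\Omega$ is contained
in some $L_m$. By \eqref{eq:claim} and Lemma~\ref{lem:tree}(3), the set
$J(a(H))$ lies in the norm closure of
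\[
\bigcup_{m}\{(Jx)\one_{L_m}\colon x\in Y^*\},
\]
which is separable by (A2). Then $a(H)$ is norm separable by (A3), and
Lemma~\ref{lem:separable} applies.
\end{proof}

\section{The path set}

Our next aim is a space without the ARNP whose bidual satisfies (A1)--(A3). As
in the dual of the James tree space \cite{J,LS}, the elements of this bidual
will have limits along branches, but only after multiplication by phases that
depend on the branch.

Let $\TT_k$ be the set of $2^k$th roots of unity, and let
$\rho_k\colon\TT\to\TT_k$ be a Borel nearest point map, so that
$|\rho_k(\zeta)-\zeta|\le\pi2^{-k}$. From now on
\[
\Gamma:=\{(i,\zeta_1,\dots,\zeta_n)\colon i\in\N,\ n\ge0,\ \zeta_k\in\TT_k\},
\]
and $(e_s)_{s\in\Gamma}$ are the unit vectors of $c_0(\Gamma)$. The entry $i$
serves only to make our space isomorphic to its square. For $i,n\in\N$ and
$z=(z_k)\in\TT^{\N}$ consider the \emph{path}
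\[
M^i_n(z):=\sum_{k=1}^nz_k\,e_{(i,\rho_1(z_1),\dots,\rho_{k-1}(z_{k-1}))}.
\]
Let $W\subset B_{c_0(\Gamma)}$ be the closed absolutely convex hull of all
paths, and let $\widetilde W$ be its $w^*$-closure in $\ell_\infty(\Gamma)$. For
a branch $\omega=(i,\zeta_1,\zeta_2,\dots)$ and $x\in\ell_\infty(\Gamma)$ put
\[
x^\omega(k):=\overline{\zeta_k}\,x(\omega|k)\qquad(k\in\N),
\]
where $\omega|k=(i,\zeta_1,\dots,\zeta_{k-1})$.

\begin{lemma}\label{lem:W}
Let $x$ belong to the norm closed linear span of $\widetilde W$. Then $x$
vanishes along antichains, and the sequence $x^\omega$ converges for every
branch $\omega$.
\end{lemma}

\begin{proof}
The vectors with these two properties form a closed subspace of
$\ell_\infty(\Gamma)$. So it suffices to show that every $x\in\widetilde W$
satisfies
\[
\sum_{s\in A}|x(s)|\le1,\qquad
\sum_{k=1}^\infty|x^\omega(k+1)-x^\omega(k)|\le10
\]
for all antichains $A$ and all branches $\omega$. These inequalities define a
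$w^*$-closed absolutely convex set, so we may assume that $x=M^i_n(z)$.

The first inequality holds because $x$ is supported on a chain. For the second,
we may assume that this chain meets $\omega$, say in
$\{\omega|1,\dots,\omega|l\}$. For $k<l$ we have $\rho_k(z_k)=\zeta_k$, and
hence $|x^\omega(k)-1|\le\pi2^{-k}$. Also $|x^\omega(l)|=1$, and
$x^\omega(k)=0$ for $k>l$. Thus $x^\omega$ differs from
$\one_{\{1,\dots,l-1\}}$ by a sequence of $\ell_1$-norm at most $\pi+1$, and its
variation is at most $1+2(\pi+1)<10$.
\end{proof}

Let $E$ be the original space of Tsirelson, that is, the dual of the space $T$
of \cite{CS}. We need the following standard facts, which follow by duality from
the basic properties of $T$ in \cite[Chapter~I]{CS}:
\begin{itemize}
\item[(E1)] $E$ is reflexive, and its unit vectors are a normalized
$1$-unconditional basis;
\item[(E2)] the right shift on $E$ has norm at most one;
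\item[(E3)] if $k<\supp\beta_1<\dots<\supp\beta_k$, then
$\|\sum_{l=1}^k\beta_l\|_E\le2\max_l\|\beta_l\|_E$.
\end{itemize}
Properties (E2) and (E3) are needed only for Corollary~\ref{cor:peak}. For the
answers to Questions \ref{q1} and \ref{q2} one could take $E=\ell_2$.

Put $\lambda_n:=2^{2^n}$, and let $|\cdot|_n$ be the Minkowski functional of
\[
U_n:=\lambda_nW+2^{-n}B_{c_0(\Gamma)}\qquad(n\in\N).
\]
It is an equivalent norm on $c_0(\Gamma)$, since
$(\lambda_n+1)^{-1}\|x\|_\infty\le|x|_n\le2^n\|x\|_\infty$. We use the same
symbol for its bidual norm on $\ell_\infty(\Gamma)$. Following \cite{DFJP}, we
define
\[
X:=\{x\in c_0(\Gamma)\colon(|x|_n)_n\in E\},\qquad \|x\|:=\|(|x|_n)_n\|_E.
\]
The inclusion $\iota\colon X\to c_0(\Gamma)$ has norm at most $\lambda_1+1=5$.
Moreover $W\subset B_X$, because $|w|_n\le1/\lambda_n$ for $w\in W$.

\begin{lemma}\label{lem:X}
The space $X$ is a Banach space with the following properties:
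\begin{enumerate}
\item $X^*$ is separable, and
$J:=\iota^{**}\colon X^{**}\to\ell_\infty(\Gamma)$ satisfies
\textup{(A1)--(A3)} with $Y=X^*$.
\item $X$ fails the ARNP.
\item $X$ is isomorphic to $X\oplus X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the $E$-sum of the spaces $(c_0(\Gamma),|\cdot|_n)$. The map
$\Delta x:=(x,x,\dots)$ is an isometry from $X$ onto a closed subspace of $Z$,
so $X$ is complete.

(1). We start as in \cite{DFJP}. By (E1), $Z^{**}$ is the $E$-sum of the spaces
$(\ell_\infty(\Gamma),|\cdot|_n)$. Every coordinate of $\Delta$ equals $\iota$,
so the isometry $\Delta^{**}$ is given by $\Delta^{**}x=(Jx,Jx,\dots)$. In
particular $J$ is injective. Hence $\iota^*(\ell_1(\Gamma))$ is dense in $X^*$,
and $X^*$ is separable.

If $J(D)$ lies in a separable closed subspace $V$ of $\ell_\infty(\Gamma)$, then
$\Delta^{**}(D)$ lies in the $E$-sum of the spaces $(V,|\cdot|_n)$, which is
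separable. This gives (A3).

If $x\in B_{X^{**}}$, then $|Jx|_n\le1$ for every $n$. By Goldstine's theorem
\[
Jx\in\overline{U_n}^{\,w^*}\subset\lambda_n\widetilde W
+2^{-n}B_{\ell_\infty(\Gamma)}\qquad(n\in\N).
\]
So Lemma~\ref{lem:W} applies to every element of $J(X^{**})$. This gives (A1).
It also gives (A2), since the space of convergent sequences is separable.

(2). An analytic martingale is a sequence of functions on $\TT^{\N}$ of the form
$\sum_{k=1}^nz_kf_k(z_1,\dots,z_{k-1})$, with $f_k$ Bochner integrable. By
Edgar's theorem \cite{E2}, every uniformly bounded analytic martingale with
values in a space with the ARNP converges almost everywhere. Now $(M^1_n)_n$ is
an analytic martingale with values in $W\subset B_X$, in which each $f_k$ is a
simple function. It converges nowhere, because
\[
\|M^1_{n+1}(z)-M^1_n(z)\|\ge\frac15\|M^1_{n+1}(z)-M^1_n(z)\|_\infty=\frac15.
\]

(3). Let $S_1$ and $S_2$ be the isometries of $c_0(\Gamma)$ into itself which
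replace the first entry $i$ of each node by $2i-1$ and by $2i$, respectively.
Let $P_l$ be the left inverse of $S_l$ which vanishes on the range of
$S_{3-l}$. These four contractions take paths to paths or to zero. Hence they
preserve every $U_n$ and are contractions on $X$. The map
$x\mapsto(P_1x,P_2x)$ is an isomorphism from $X$ onto $X\oplus X$, with inverse
$(x_1,x_2)\mapsto S_1x_1+S_2x_2$.
\end{proof}

The rest of this section prepares Corollary~\ref{cor:peak}. The fast growth of
$(\lambda_n)$ gives a logarithmic upper estimate for weakly null sequences.

\begin{lemma}\label{lem:upper}
Let $(x_j)$ be a weakly null sequence in $B_X$, let $m\in\N$ and put
$k:=\lambda_m$. Then there are $j_1<\dots<j_k$ such that
\[
\Big\|\sum_{l=1}^k\theta_lx_{j_l}\Big\|\le35\cdot2^m
\quad\text{for all $\theta_1,\dots,\theta_k\in\TT$.}
\]
\end{lemma}

\begin{proof}
We use the following gliding hump fact. A pointwise null sequence in
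$c_0(\Gamma)$ which is bounded by $M>0$ has a subsequence $(v_j)$ with
$\sum_j|v_j(s)|\le2M$ for all $s\in\Gamma$.

Passing to a subsequence, we may assume that $\alpha_n:=\lim_j|x_j|_n$ exists
for each $n$. By (E1), $\alpha:=(\alpha_n)\in B_E$, and we can fix $N>m$ with
$k\|\alpha\one_{(N,\infty)}\|_E\le1$. We will pass to further subsequences
finitely many times. Below, $x$ denotes any sum $\sum_{l=1}^k\theta_lx_{j_l}$ of
$k$ distinct terms of the current subsequence, with $\theta_l\in\TT$.

First, by the gliding hump fact we may assume that $\|x\|_\infty\le10$. Then
\begin{equation}\label{eq:low}
|x|_n\le10\cdot2^n\qquad(n\le m).
\end{equation}

Next let $m<n\le N$, and put $\gamma:=\alpha_{n-1}+2^{-n}$. For large $j$ we can
write $x_j=u_j+r_j$ with $u_j\in\gamma\lambda_{n-1}W$ and
$\|r_j\|_\infty\le\gamma2^{1-n}$. We may assume that this holds for all $j$ and
that $(r_j)$ converges pointwise. Since $(x_j)$ is weakly null, for each $j$
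there is a convex combination $\tilde x_j$ of $\{x_i\colon i\ge j\}$ with
$\|\tilde x_j\|_\infty\le\gamma2^{1-n}$. Form $\tilde u_j$ and $\tilde r_j$ with
the same coefficients. Then
\[
x_j=(u_j-\tilde u_j)+v_j,\qquad\text{where }v_j:=r_j-\tilde r_j+\tilde x_j.
\]
The sequence $(v_j)\subset c_0(\Gamma)$ is pointwise null and is bounded by
$6\gamma2^{-n}$. So we may assume that $\sum_j|v_j(s)|\le12\gamma2^{-n}$ for all
$s$. As $k\lambda_{n-1}\le\lambda_{n-1}^2=\lambda_n$, we obtain
\[
x\in2k\gamma\lambda_{n-1}W+12\gamma2^{-n}B_{c_0(\Gamma)}\subset12\gamma U_n.
\]
Doing this for each $n$ in turn, we arrive at
\begin{equation}\label{eq:middle}
|x|_n\le12(\alpha_{n-1}+2^{-n})\qquad(m<n\le N).
\end{equation}

Finally, the vectors $\beta_j:=\big(\big||x_j|_n-\alpha_n\big|\big)_n\in2B_E$
tend to zero coordinatewise. Choose $j_1<\dots<j_k$ so that
$\beta_{j_1},\dots,\beta_{j_k}$ are within $1/k$ of successively supported
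vectors of $2B_E$ whose supports lie beyond $k$. By (E3),
$\|\sum_l\beta_{j_l}\|_E\le5$. By the triangle inequality,
\begin{equation}\label{eq:high}
|x|_n\le k\alpha_n+\sum_{l=1}^k\beta_{j_l}(n)\qquad(n>N).
\end{equation}
From \eqref{eq:low}, \eqref{eq:middle}, \eqref{eq:high}, (E1) and (E2) we get
\[
\|x\|\le20\cdot2^m+24+6\le35\cdot2^m.\qedhere
\]
\end{proof}

The next proposition is the analogue for $X$ of a theorem of Alencar, Aron and
Dineen on Tsirelson's space \cite{AAD}. The averaging over roots of unity in its
proof comes from \cite{AG}.

\begin{proposition}\label{prop:poly}
Every polynomial on $X$ is weakly uniformly continuous on bounded sets.
\end{proposition}

\begin{proof}
A polynomial which is weakly continuous on bounded sets is weakly uniformly
continuous on bounded sets \cite{AHV}. Since $X^*$ is separable, it is therefore
enough to prove weak sequential continuity. We use induction on the degree, the
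linear case being clear.

Let $P$ be homogeneous of degree $d\ge2$. For fixed $x$, the polynomial
$h\mapsto P(x+h)-P(h)$ has degree less than $d$. So we only have to show that
$P(x_j)\to0$ for every weakly null sequence $(x_j)$. If this fails, then after
passing to a subsequence and multiplying by scalars we may assume that
$x_j\in B_X$ and $P(x_j)\ge\eta>0$ for all $j$. Given $m$, take
$j_1,\dots,j_k$ from Lemma~\ref{lem:upper}. The average of
$P(\sum_l\theta_lx_{j_l})$ over all choices of $d$th roots of unity
$\theta_1,\dots,\theta_k$ equals $\sum_lP(x_{j_l})$. Hence
$\eta2^{2^m}\le\|P\|(35\cdot2^m)^d$, which is false for large $m$.
\end{proof}

\section{Main results}

The two preceding sections give the following information about the space $X$.
\begin{enumerate}
\item[(1)] (Lemma~\ref{lem:X}) It has a separable dual, it is isomorphic to its
square, and it fails the ARNP.
\item[(2)] (Proposition~\ref{prop:criterion} and Lemma~\ref{lem:X}) If $F$ is an
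admissible function on a $w^*$-compact convex set $K\subset X^{**}$, then
$F+\re Q$ strongly exposes $K$ for a residual set of $Q\in\QQ(X^*)$.
\end{enumerate}
We first remove the compactness assumption from (2). The result is a version of
the Bourgain--Stegall variational principle \cite{St} for convex problems.

\begin{theorem}\label{thm:variational}
Let $C$ be a nonempty, norm closed, bounded and convex subset of $X^{**}$. Let
$F=F_1+F_2$, where $F_1\colon C\to\R$ is $w^*$-uniformly continuous and
$F_2\colon C\to\R$ is bounded, concave and norm upper semicontinuous. Then
$F+\re Q$ strongly exposes $C$ for a residual set of $Q\in\QQ(X^*)$.
\end{theorem}

\begin{proof}
Let $K$ be the $w^*$-closure of $C$. It is convex, $w^*$-compact and
$w^*$-metrizable. Extend $F_1$ continuously to $K$, and for $x\in K$ put
\[
\widehat F_2(x):=\inf\{\sup F_2(C\cap U)\colon
U\text{ is a $w^*$-neighbourhood of }x\}.
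\]
The function $\widehat F_2$ is bounded and $w^*$-upper semicontinuous, and
$\widehat F_2\ge F_2$ on $C$. Every $x\in K$ is the $w^*$-limit of a sequence
$(x_j)\subset C$ with $F_2(x_j)\to\widehat F_2(x)$. It follows that
$\widehat F_2$ is concave, so $\widehat F:=F_1+\widehat F_2$ is admissible. It
also follows that
\[
\max_K(\widehat F+\re Q)=\sup_C(F+\re Q)\qquad(Q\in\QQ(X^*)).
\]

For a residual set of $Q$, the function $\widehat F+\re Q$ strongly exposes $K$
at some point $a$. Fix such a $Q$. A maximizing sequence for $F+\re Q$ on $C$ is
also maximizing for $\widehat F+\re Q$ on $K$, so it converges to $a$ in norm.
Hence $a\in C$, and by norm upper semicontinuity $F+\re Q$ attains its supremum
at $a$.
\end{proof}

We are ready to answer Questions \ref{q1} and \ref{q2}.

\begin{theorem}\label{thm:main}
There is a complex Banach space $X$ with separable dual such that both $V=X$ and
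$V=X^{**}$ have the following properties:
\begin{enumerate}
\item[(i)] $V$ fails the ARNP.
\item[(ii)] Every nonempty closed bounded convex set $C\subset V$ is the closed
convex hull of the points at which it is strongly exposed by the real part of a
polynomial of degree at most two.
\item[(iii)] All these points are strong barriers and complex extreme points of
$C$. In particular, the unit ball of every equivalent norm on $V$ is
PSH-dentable, and $V$ has the complex Krein--Milman property.
\item[(iv)] $V$ is strongly regular and isomorphic to its square.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X$ be the space of Section 3. Assertion (i) follows from
Lemma~\ref{lem:X}, since the ARNP passes to closed subspaces.

(ii). In both cases $C$ is a norm closed subset of $X^{**}$. Let $C_0$ be the
closed convex hull of the points in question. It is nonempty by
Theorem~\ref{thm:variational} with $F=0$. If $C_0\ne C$, there are $f\in V^*$
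and $\eta>0$ with $\sup_C\re f>\sup_{C_0}\re f+2\eta$. By
Theorem~\ref{thm:variational} with $F=F_2=\re f$, there is $Q$ with
$\sup_C|Q|<\eta$ such that $\re(f+Q)$ strongly exposes $C$ at some point $a$.
Then $\re f(a)\ge\sup_C\re f-2\eta$, which contradicts $a\in C_0$.

(iii). Let $P$ be a polynomial such that $\re P$ strongly exposes $C$ at $a$.
Choose $r,M>0$ with $C\subset rB_V$ and $|P|\le M$ on $(r+1)B_V$, and put
$\psi(x):=3M(\|x\|-r)-M$. Then $\psi\le\re P$ on $rB_V$, and $\psi\ge\re P$
where $r+2/3\le\|x\|\le r+1$. Define
\[
\varphi(x):=\begin{cases}
\max\{\re P(x),\psi(x)\}&\text{if }\|x\|<r+1,\\
\psi(x)&\text{otherwise.}
\end{cases}
\]
This function is Lipschitz and plurisubharmonic on $V$, and it agrees with
$\re P$ on $C$. So $a$ is a strong barrier.

Suppose that $a+\zeta v\in C$ for $|\zeta|\le1$. The harmonic function
$\zeta\mapsto\re P(a+\zeta v)$ has a maximum at $0$, so it is constant. Since
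$a$ is the only maximum point of $\re P$ on $C$, we get $v=0$.

(iv). By Theorem~\ref{thm:variational}, every nonempty closed bounded convex
subset of $V$ is strongly exposed by a function which is weakly continuous on
it. So it has nonempty relatively weakly open subsets of arbitrarily small
diameter. By Bourgain's lemma each of these contains a convex combination of
slices (see \cite{GGMS}), which means that $V$ is strongly regular. The last
assertion follows from Lemma~\ref{lem:X}(3).
\end{proof}

Thus $X^{**}$ is at the same time a dual space, a space isomorphic to its
square and a strongly regular space. The complex analogues of the three theorems
in \cite{HM,S1,S2} therefore fail even when their hypotheses are combined. The
degree two in (ii) is optimal, because the same statement with degree one
implies the RNP.

If $B$ is the closed unit ball of a norm, let $A_u(B)$ be the algebra of
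uniformly continuous functions on $B$ which are holomorphic in its interior,
with the supremum norm. An element $f$ is a \emph{strong peak function} if $|f|$
strongly exposes $B$. For spaces with the RNP, norm attaining functions are
dense in $A_u(B)$ \cite{AAGM}, and so are strong peak functions \cite{CLS}. Our
next result shows that the latter conclusion, even for all equivalent norms,
does not imply the ARNP.

\begin{corollary}\label{cor:peak}
If $B$ is the closed unit ball of any equivalent norm on $X$, then the strong
peak functions are dense in $A_u(B)$.
\end{corollary}

\begin{proof}
Let $f\in A_u(B)$ with $\|f\|=1$. Polynomials are dense in $A_u(B)$, so $f$ is
weakly uniformly continuous by Proposition~\ref{prop:poly}. Hence
Theorem~\ref{thm:variational} applies to $C=B$ and
$F=F_1=\log\max\{|f|,1/2\}$. Given $0<\eta<\frac12\log2$, we find $Q$ with
$\sup_B|Q|\le\eta$ such that $F+\re Q$ strongly exposes $B$.

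Put $g:=fe^Q\in A_u(B)$. Then $\|g-f\|\le e^\eta-1$ and $\log\|g\|\ge-\eta$. The
functions $\log|g|$ and $F+\re Q$ agree where $|f|\ge1/2$. Elsewhere both are at
most $\eta-\log2<-\eta$. So they have the same maximizing sequences, and $g$ is
a strong peak function.
\end{proof}

We now show that the Davis--Phelps theorem does have a complex version once
convexity is slightly relaxed. For $0<p<1$, an \emph{equivalent $p$-norm} on $V$
is an absolutely homogeneous function which lies between two positive multiples
of the norm and whose $p$th power is subadditive.

\begin{theorem}\label{thm:p}
Let $V$ be a complex Banach space, $0<p<1$ and $\eps>0$. The following are
equivalent:
\begin{enumerate}
\item[(i)] $V$ has the ARNP.
\item[(ii)] The closed unit ball of every equivalent $p$-norm on $V$ is
PSH-dentable.
\item[(iii)] The closed unit ball of an equivalent $p$-norm on $V$ is
PSH-dentable whenever it lies between $B_V$ and $(1+\eps)B_V$.
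\end{enumerate}
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) follows from the theorem quoted in the
introduction, and (ii)$\Rightarrow$(iii) is clear.

Assume that $V$ fails the ARNP. By the same theorem there are a nonempty bounded
set $A\subset V$ and $\delta>0$ such that all PSH-slices of $A$ have diameter at
least $\delta$. After a translation and a dilation we may assume that
$0\in A\subset B_V$. Let
\[
D:=\Big\{\sum_{i=1}^n\mu_i(b_i+\eps a_i)\colon n\in\N,\ b_i\in B_V,\ a_i\in A,\
\sum_{i=1}^n|\mu_i|^p\le1\Big\}.
\]
Then $B_V\subset D\subset(1+\eps)B_V$, and $\overline D$ is the closed unit ball
of an equivalent $p$-norm. Every PSH-slice of $\overline D$ contains a PSH-slice
$S=S(D,\varphi,\alpha)$ of $D$. Take $x=\sum_i\mu_i(b_i+\eps a_i)\in S$, and
define $\eta>0$ by $(1+\eps)\eta^{1-p}=1/2$.

Suppose first that $|\mu_i|\le\eta$ for all $i$. Then
$\sum_i|\mu_i|\le\eta^{1-p}$, so $\|x\|\le1/2$. Take $v\in V$ with $\|v\|=1/2$.
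By the maximum principle there is $\zeta\in\TT$ with
$\varphi(x+\zeta v)\ge\varphi(x)$. As $x+\zeta v\in B_V\subset D$, we get
$\diam S\ge1/2$.

Suppose now that, say, $|\mu_1|>\eta$. The complex affine map
$h(a):=x+\eps\mu_1(a-a_1)$ takes $A$ into $D$, and $\varphi\circ h$ is Lipschitz
and plurisubharmonic. The set
\[
\{a\in A\colon\varphi(h(a))>\sup\varphi(D)-\alpha\}
\]
contains $a_1$, so it is a PSH-slice of $A$. Its image under $h$ lies in $S$,
and hence $\diam S\ge\eps\eta\delta$.

Therefore $\overline D$ is not PSH-dentable, and (iii) fails.
\end{proof}

By Theorem~\ref{thm:main}, the implication (ii)$\Rightarrow$(i) is false for
$p=1$.

We conclude with a question. The proof of Proposition~\ref{prop:criterion}
depends on the tree structure, and we do not know how general the phenomenon is.
In particular, does every strongly regular complex Banach space have the complex
Krein--Milman property?

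\end{document}
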